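# A short proof of the Plagne–Schmid bounds for multiwise Davenport constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Plagne and Schmid estimated the $j$-wise Davenport constant of $C_2^r$ for large $r$, asymptotically in $j$ and numerically for $j\le 10$. We deduce their asymptotic theorem from an explicit inequality that holds for all $j$ and $r$ and has a two-paragraph proof. Their numerical upper bounds rest on the second linear programming bound of coding theory. We replace that input by a short argument about one matrix square root. The proofs use only counting, linear algebra and the weak law of large numbers.

## 1. Introduction

A *zero-sum* of a sequence $g_1,\dots,g_n\in\mathbb F_2^r$ is a nonempty set $I\subseteq\{1,\dots,n\}$ with $\sum_{i\in I}g_i=0$. Let $D_j(r)=\mathsf D_j(C_2^r)$ be the least $n$ such that every sequence of length $n$ has $j$ pairwise disjoint zero-sums. Put

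$$\alpha_j=\liminf_{r\to\infty}\frac{D_j(r)}r,\qquad \beta_j=\limsup_{r\to\infty}\frac{D_j(r)}r .$$

All logarithms are to base 2, and $h(p)=-p\log p-(1-p)\log(1-p)$. We prove both main theorems of Plagne and Schmid.

**Theorem A** ([PS, Theorem 2]). *As $j\to\infty$,*

$$(1-o(1))\frac{j}{\log j}\le\alpha_j\le\beta_j\le(2+o(1))\frac{j}{\log j}.$$

**Theorem B** ([PS, Theorem 1]). *For $2\le j\le10$ and all sufficiently large $r$,*

$$\frac{j}{\log(j+1)}\,r\le D_j(r)\le U_j\,r,$$

*with the following values.*

| $j$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|---|---|
| $j/\log(j+1)$ | 1.2618… | 1.5 | 1.7227… | 1.9342… | 2.1372… | 2.3333… | 2.5237… | 2.7092… | 2.8906… |
| $U_j$ | 1.396 | 1.771 | 2.131 | 2.478 | 2.815 | 3.143 | 3.464 | 3.778 | 4.087 |

In the arXiv text of [PS] the lower constants are printed to three decimals, and the one for $j=4$ is rounded upward, to 1.723. The proof there gives $4/\log5=1.7227\ldots$, and so does ours. We do not prove the misrounded value. Every other printed inequality follows as it stands.

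### Previous proofs

The case $j=2$ of Theorem B is due to Komlós (lower bound, see [CL]) and to Katona and Srivastava [KS] (upper bound). The proof in [PS] has three parts.

* The lower bounds translate sequences into codes and count subspaces with Gaussian binomial coefficients.
* The upper bound in Theorem A feeds the Hamming bound into a recursion for $D_j$. This defines a sequence by implicit entropy equations, whose growth is then analysed with the help of the lower bound.
* The upper bounds in Theorem B use the same recursion with the second bound of McEliece, Rodemich, Rumsey and Welch [MRRW], which is quoted without proof.

The later weighted generalizations [MOSS, BSS] also take their upper bounds from quoted bounds on codes.

The classical proofs of the second MRRW bound use the Johnson scheme and Hahn polynomials [MRRW, BN]. The *first* MRRW bound has short proofs [NS, LL], but it is too weak for Theorem B: it gives 1.776 for $j=3$ [PS]. The simplest earlier proof of the second bound that we know is by Alrabiah and Guruswami [AG]. It uses a four-dimensional classical–quantum channel, coarse-graining and data-processing properties of the pretty good measurement, and the strong converse for quantum channel coding.

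That paper and concurrent work of OpenAI (see [B]) also improve the MRRW bounds. Inserting those improvements in the recursion would lower the $U_j$ slightly. Our aim here is only to simplify.

### What is new

1. Theorem A and all the lower bounds follow from one finite inequality, Proposition 1. Its proof needs no codes, binomial estimates, entropy or implicit recursion.
2. The upper bounds of Theorem B get a short proof that quotes no bound on codes. Its main step, Proposition 3, is the second MRRW bound for linear codes. That statement is known; our contribution is a direct proof without orthogonal polynomials, channels or coding theorems.
3. Nine explicit pairs of numbers replace the nested numerical optimizations of [PS].

Several ideas are borrowed. The first-moment idea is Komlós's. Removing short zero-sums one at a time comes from [DOQ], and taking the symmetric difference of two sets with equal sums appears in [PS]. Section 3 distils the strategy of [AG]: in their language, the squared entries of our matrix $S$ describe a pretty good measurement. Lemma 2 is due to Wigner and Yanase [WY], and we include its proof.

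## 2. Theorem A and the lower bounds

**Proposition 1.** *For all integers $j,r\ge1$ and $q\ge2$,*

$$\frac{jr}{\log(j+1)}<D_j(r)\le(2j+q-3)\left(\left\lfloor\frac r{\log q}\right\rfloor+1\right).$$

*Proof.* For the lower bound, let $n=\lfloor jr/\log(j+1)\rfloor$ and choose $g_1,\dots,g_n\in\mathbb F_2^r$ independently and uniformly. There are fewer than $(j+1)^n\le2^{jr}$ ordered $j$-tuples of disjoint nonempty index sets. For each tuple the $j$ sums are independent and uniform, so they all vanish with probability $2^{-jr}$. Hence some sequence has no $j$ disjoint zero-sums, and $D_j(r)\ge n+1$.

For the upper bound, let $w=\lfloor r/\log q\rfloor+1$ and arrange the indices in $w$ rows of length $2j+q-3$. As long as every row has at least $q-1$ indices, there are at least $q^w>2^r$ sets consisting of at most one index from each row. Two of these sets have the same sum. Their symmetric difference is a zero-sum with at most two indices in each row. Delete it and repeat. After $j-1$ deletions every row still has at least $q-1$ indices, so we obtain $j$ disjoint zero-sums. ∎

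The left inequality gives the lower bounds in both theorems. The right one gives

$$\beta_j\le\frac{2j+q-3}{\log q}.$$

Take $q=\lceil j/\log j\rceil$. Then $q=o(j)$ and $\log q\sim\log j$. **This proves Theorem A.**

Since Proposition 1 is finite, the same estimates hold for $D_j(r)/r$ when $j$ and $r$ tend to infinity together with $\log j=o(r)$.

The rest of the paper is needed only for the nine constants $U_j$.

## 3. Short zero-sums from a matrix square root

All matrices are real. We write $\langle X,Y\rangle=\operatorname{tr}(X^{\mathsf T}Y)$ and $\|X\|^2=\langle X,X\rangle$. The symbol $\mathbb E$ denotes the average over an index $u$ in a finite set.

**Lemma 2** (Wigner–Yanase). *Let the matrices $N_u$ be symmetric, and let $S$ be symmetric positive definite with $S^2=\mathbb E\,N_u^2$. Then for every matrix $Z$ of the same size,*

$$\mathbb E\,\langle Z,N_uZN_u\rangle\le\langle Z,SZS\rangle .$$

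The proof is a version of the standard Cauchy–Schwarz argument (compare [N]).

*Proof.* The maps $Z\mapsto\mathbb E\,N_uZN_u$ and $Z\mapsto SZS$ are self-adjoint, and the second is positive definite. So the ratio of the two sides attains a maximum $\lambda$ at some $X\ne0$, and there $\mathbb E\,N_uXN_u=\lambda SXS$. Take the inner product of this equation with $Y=S^{-1}XS$. Since $SY=XS$,

$$\lambda\|XS\|^2=\mathbb E\,\langle N_uY,XN_u\rangle\le\tfrac12\,\mathbb E\big(\|N_uY\|^2+\|XN_u\|^2\big)=\tfrac12\big(\|SY\|^2+\|XS\|^2\big)=\|XS\|^2 .$$

Hence $\lambda\le1$. ∎

For $0<b<a\le\frac12$, define

$$\delta=\delta(a,b)=\frac{2\big(a(1-a)-b(1-b)\big)}{1+2\sqrt{b(1-b)}}\in\big(0,\tfrac12\big).$$

**Proposition 3.** *Fix $0<b<a\le\frac12$ and $0<\rho<h(a)-h(b)$. As $n\to\infty$, every sequence $g_1,\dots,g_n\in\mathbb F_2^r$ with $r\le\rho n$ has a zero-sum of size at most $(\delta+o(1))n$. The error term is uniform in $r$ and in the sequence.*

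*Proof.* Since $r<n$, zero-sums exist. Let $d$ be the least size of one. For $x\in\mathbb F_2^n$, let $|x|$ be the number of ones in $x$, and put

$$\sigma(x)=\sum_i x_ig_i,\qquad \mu_p(x)=p^{|x|}(1-p)^{n-|x|}.$$

For a matrix $X$ with rows and columns indexed by $\mathbb F_2^n$, put

$$W(X)=\sum_{x,y}|x+y|\,(X_{xy})^2 .$$

We construct a matrix $S$ with $(1-o(1))\,d\le W(S)\le\delta n$.

**Step 1: a product matrix.** Put $s=\sqrt{b(1-b)}$, $t=\sqrt{a(1-a)-s^2}$, and

$$R=\begin{pmatrix}1-a&t\\ t&a\end{pmatrix},\qquad M=\frac{R+sI}{\sqrt{1+2s}} .$$

The matrix $R$ has trace $1$ and determinant $s^2$. So its eigenvalues are $1-b$ and $b$, and $R^2=R-s^2I$, which gives $M^2=R$. The squares of the entries of $M$ therefore sum to $1$, and the two off-diagonal squares sum to $2t^2/(1+2s)=\delta$.

Let $N=M^{\otimes n}$, that is, $N_{xy}=\prod_iM_{x_iy_i}$. The numbers $(N_{xy})^2$ form a probability distribution under which $x_i\ne y_i$ with probability $\delta$ for each $i$. Thus

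$$\|N\|=1,\qquad W(N)=\delta n.$$

The matrix $N^2=R^{\otimes n}$ has diagonal entries $\mu_a(x)$ and eigenvalues $\mu_b(x)$, for $x\in\mathbb F_2^n$.

**Step 2: the square root.** For $u\in\mathbb F_2^r$, let $N_u$ be the conjugate of $N$ by the diagonal matrix with entries $(-1)^{u\cdot\sigma(x)}$. It is symmetric and has the same eigenvalues, norm and value of $W$ as $N$. Let $S$ be the positive definite square root of $\mathbb E\,N_u^2$. Averaging the signs gives

$$(S^2)_{xy}=\begin{cases}(N^2)_{xy}&\text{if }\sigma(x)=\sigma(y),\\ 0&\text{otherwise.}\end{cases}$$

In particular $(S^2)_{xx}=\mu_a(x)$ and $\|S\|=1$. Since $S^2$ is block diagonal with respect to the fibres of $\sigma$, so is $S$. Hence if $x\ne y$ and $S_{xy}\ne0$, the support of $x+y$ is a zero-sum, and $|x+y|\ge d$. Therefore

$$W(S)\ge d\Big(1-\sum_x(S_{xx})^2\Big).\tag{1}$$

Let $Z_i$ be the diagonal matrix with entries $(-1)^{x_i}$. For symmetric $X$ with $\|X\|=1$,

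$$\sum_{i=1}^n\langle Z_i,XZ_iX\rangle=\sum_{x,y}\sum_{i=1}^n(-1)^{x_i+y_i}(X_{xy})^2=n-2W(X).$$

Applying Lemma 2 to each $Z_i$ and summing gives

$$W(S)\le\mathbb E\,W(N_u)=\delta n.\tag{2}$$

**Step 3: the diagonal of $S$ is negligible.** Fix $\varepsilon>0$ with $\rho+h(b)+\varepsilon<h(a)-\varepsilon$. If $x$ has law $\mu_p$, then $-\log\mu_p(x)$ is a sum of $n$ independent, identically distributed terms of mean $h(p)$. By the weak law of large numbers:

* (i) the numbers $\mu_b(x)$ below $2^{-(h(b)+\varepsilon)n}$ have sum $o(1)$;
* (ii) the numbers $\mu_a(x)$ above $2^{-(h(a)-\varepsilon)n}$ have sum $o(1)$.

Call an eigenvalue of $N_u^2$ *large* if it is at least $2^{-(h(b)+\varepsilon)n}$. The eigenvalues are positive and sum to $1$, so at most $2^{(h(b)+\varepsilon)n}$ of them are large. Let $P$ be the orthogonal projection onto the span of the corresponding eigenvectors, for all $2^r$ values of $u$ together. Then

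$$\operatorname{tr}P\le2^{(\rho+h(b)+\varepsilon)n}.$$

Since $I-P$ kills all these eigenvectors, (i) gives

$$\|S-SP\|^2=\mathbb E\operatorname{tr}\big(N_u^2(I-P)\big)=o(1).$$

By Cauchy–Schwarz, $((SP)_{xx})^2\le(S^2)_{xx}(P^2)_{xx}=\mu_a(x)P_{xx}$. Since $0\le P_{xx}\le1$, (ii) gives

$$\sum_x((SP)_{xx})^2\le o(1)+2^{-(h(a)-\varepsilon)n}\operatorname{tr}P=o(1).$$

The last two estimates and the triangle inequality show that $\sum_x(S_{xx})^2=o(1)$. Now (1) and (2) give $d\le(\delta+o(1))n$. ∎

## 4. The upper bounds in Theorem B

For $0<b<a\le\frac12$, put

$$A=\frac1{h(a)-h(b)},\qquad B=\big(1-\delta(a,b)\big)A .$$

**Corollary 4.** *If $j\ge2$ and $\beta_{j-1}\le B$, then $\beta_j\le A$.*

*Proof.* Fix $c>A$ and take any sequence of length $\lceil cr\rceil$ in $\mathbb F_2^r$. By Proposition 3 with $\rho=1/c$, we can delete a zero-sum and keep at least $(1-\delta-o(1))cr$ terms. Since $(1-\delta)c>B\ge\beta_{j-1}$, for large $r$ these terms contain $j-1$ further disjoint zero-sums. Hence $\beta_j\le c$. ∎

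Any $r+1$ vectors in $\mathbb F_2^r$ are linearly dependent, so $\beta_1\le1$. Apply Corollary 4 successively with the pairs $(a,b)$ below. These pairs are exact decimals. The other columns are direct evaluations of the formulas above, with $h(a)-h(b)$ and $\delta$ given to within $10^{-7}$.

| $j$ | $a$ | $b$ | $h(a)-h(b)$ | $\delta$ | $B>$ | $A<$ |
|---|---|---|---|---|---|---|
| 2 | 0.5 | 0.049316 | 0.7165158 | 0.2834730 | 1.00001 | 1.39565 |
| 3 | 0.20577 | 0.025 | 0.5646581 | 0.2119317 | 1.39565 | 1.77099 |
| 4 | 0.134415 | 0.013 | 0.4693411 | 0.1687934 | 1.77100 | 2.13065 |
| 5 | 0.100573 | 0.008 | 0.4035878 | 0.1400854 | 2.13067 | 2.47778 |
| 6 | 0.079582 | 0.005 | 0.3552899 | 0.1196664 | 2.47778 | 2.81461 |
| 7 | 0.067312 | 0.004 | 0.3181892 | 0.1044133 | 2.81463 | 3.14279 |
| 8 | 0.057685 | 0.003 | 0.2887218 | 0.0926039 | 3.14280 | 3.46355 |
| 9 | 0.049792 | 0.002 | 0.2646987 | 0.0831994 | 3.46356 | 3.77789 |
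| 10 | 0.04517 | 0.002 | 0.2446998 | 0.0755194 | 3.77801 | 4.08665 |

In the first row $B>1$, and in each later row $B$ exceeds the value of $A$ in the row above. So in every row $\beta_j\le A<U_j$, and hence $D_j(r)\le U_jr$ for all sufficiently large $r$. Together with Proposition 1, **this proves Theorem B.** ∎

## References

[AG] O. Alrabiah and V. Guruswami, *Binary code rate bounds via classical–quantum channels*, arXiv:2608.09347 (2026).

[B] A. Barg, *Comments on the recent improvements of the MRRW bounds*, arXiv:2609.01860 (2026).

[BN] A. Barg and D. Nogin, *Spectral approach to linear programming bounds on codes*, Probl. Inf. Transm. 42 (2006), 77–89.

[BSS] M. Borello, W. Schmid and M. Scotti, *The geometry of intersecting codes and applications to additive combinatorics and factorization theory*, arXiv:2406.04034 (2024).

[CL] G. Cohen and A. Lempel, *Linear intersecting codes*, Discrete Math. 56 (1985), 35–43.

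[DOQ] C. Delorme, O. Ordaz and D. Quiroz, *Some remarks on Davenport constant*, Discrete Math. 237 (2001), 119–128.

[KS] G. Katona and J. Srivastava, *Minimal 2-coverings of a finite affine space based on GF(2)*, J. Statist. Plann. Inference 8 (1983), 375–388.

[LL] N. Linial and E. Loyfer, *An elementary proof of the first LP bound on the rate of binary codes*, arXiv:2303.16619 (2023).

[MOSS] L. E. Marchan, O. Ordaz, I. Santos and W. A. Schmid, *Multi-wise and constrained fully weighted Davenport constants and interactions with coding theory*, arXiv:1407.1966 (2014).

[MRRW] R. McEliece, E. Rodemich, H. Rumsey and L. Welch, *New upper bounds on the rate of a code via the Delsarte–MacWilliams inequalities*, IEEE Trans. Inform. Theory 23 (1977), 157–166.

[N] M. A. Nielsen, *Quantum information theory*, arXiv:quant-ph/0011036 (2000).

[NS] M. Navon and A. Samorodnitsky, *Linear programming bounds for codes via a covering argument*, Discrete Comput. Geom. 41 (2009); arXiv:math/0702425.

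[PS] A. Plagne and W. A. Schmid, *An application of coding theory to estimating Davenport constants*, arXiv:1007.0259 (2010).

[WY] E. P. Wigner and M. M. Yanase, *Information contents of distributions*, Proc. Natl. Acad. Sci. USA 49 (1963), 910–918.
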